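\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\mc{\mathcal}
\def\n{\nabla}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Sp{\mathbb{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Rigidity in warped products without log-concavity]{Scalar curvature rigidity of domains in a warped product without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Scalar curvature, mean curvature, warped product, Dirac operator, level set method.}
\subjclass[2020]{53C24, 53C27, 53C21}

\begin{abstract}
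Using a twisted Dirac operator whose potential is quadratic in the differential of the comparison map, we extend the Llarull type theorem of Chai and Wan to warping functions which are not log-concave. For bands over round spheres with increasing warping function, we obtain a sufficient condition and a necessary condition which differ in one coefficient, and we show that the necessary one is not sufficient. In dimension three we find the exact answer: such a band is extremal if and only if it is extremal among rotationally symmetric competitors. This symmetrization principle fails in all higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian manifold with boundary, we write $R_g$ for the scalar curvature, $\nu$ for the outward unit normal and $H_g=\dv\nu$ for the mean curvature of the boundary. All manifolds are oriented.

Let $n\geq3$, let $\vp$ be a positive smooth function on $I=[r_-,r_+]$, and let $(X,h)$ be a Riemannian manifold of dimension $n-1$. We consider the warped product
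\[
g_0=dr^2+\vp(r)^2h=\vp^2\bar g,\qquad \bar g=ds^2+h,\quad ds=\vp^{-1}dr,
\]
on $I\times X$. In terms of $k=(\log\vp)'$, its scalar curvature is
\begin{equation}\label{R0}
R_{g_0}=\vp^{-2}R_h-2(n-1)k'-n(n-1)k^2 .
\end{equation}
Let $M\subset I\times X$ be a compact connected domain with smooth boundary, and $(N,g)$ a compact connected $n$-manifold. We call a smooth map $f:(N,\p N)\to(M,\p M)$ a \emph{comparison map} if
\begin{enumerate}
\item[(i)] $R_g\geq f^*R_{g_0}$ in $N$,
\item[(ii)] $H_g\geq f^*H_{g_0}$ on $\p N$,
\item[(iii)] $g\geq f^*g_0$,
\item[(iv)] $\deg f\neq0$.
\end{enumerate}
It is a \emph{spin} map if $TN\oplus f^*TM$ is spin. One speaks of extremality when equality is forced in (i) and (ii), and of rigidity when $f$ has to be a local isometry.

Results of this kind begin with Llarull \cite{Lla}, Goette--Semmelmann \cite{GS} and Lott \cite{Lott}. Following Gromov \cite{Gro}, warped products were treated in \cite{CZ,BBHW,WX1,WX2}. Chai and Wan \cite[Theorem 1.1]{CW} proved extremality for spin maps when $h$ has non-negative curvature operator, $\p M$ is $\bar g$-convex, $\chi(M)\neq0$, and
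\begin{equation}\label{logconcave}
(\log\vp)''\leq0 .
\end{equation}
They obtained rigidity when \eqref{logconcave} is strict and $\Ric_h>0$. Wang and Xie \cite{WX3} then allowed more general conformal factors, under a convexity condition which for $g_0=\vp^2\bar g$ is again \eqref{logconcave}. For related results without spinors, see \cite{CWa,CW2,WWXZ}. As remarked in \cite{WX1}, log-concavity is commonly expected to be necessary. Our first result shows that it is not. Put
\[
\theta_n=1-\frac1{(n-1)(n-2)} .
\]
Let $\bar\nu$ and $\lambda_1\leq\dots\leq\lambda_{n-1}$ be the outward unit normal and the principal curvatures of $\p M$ with respect to $\bar g$.

\begin{theorem}\label{main}
Let the curvature operator of $(X,h)$ be bounded below by a constant $\kappa\geq0$. Assume that $\chi(M)\neq0$, or that $X$ is the unit sphere and $M=I\times X$. Suppose that a smooth function $z$ on $I$ satisfies
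\begin{gather}
(\log\vp)''\leq \vp^{-2}z\,(\log\vp)', \label{c1}\\
|z'|\leq\Lambda:=(n-2)(\kappa+kz)+\theta_n\vp^{-2}z^2, \label{c2}\\
\lambda_1+\dots+\lambda_p\geq\frac{p(n-1-p)}{n-2}\,\frac z\vp\,\bar g(\bar\nu,\p_s)\quad\text{on }\p M,\quad 1\leq p\leq n-1. \label{c3}
\end{gather}
Then every spin comparison map $f$ has equality in (i) and (ii). It is a local isometry in each of the following cases:
\begin{enumerate}
\item[(A)] \eqref{c1} is strict and $\Ric_h>(n-2)\kappa$;
\item[(B)] $\Lambda>0$ and $\vp$ is not constant on any interval.
\end{enumerate}
If the inequalities \eqref{c3} are strict, then $f|_{\p N}$ is a local isometry.
\end{theorem}

The choice $z=0$, $\kappa=0$ contains the theorem of Chai and Wan. If $\vp'>0$, then a large constant $z$ satisfies \eqref{c1} and \eqref{c2}, whatever $\vp''$ is, and \eqref{c3} holds as soon as $\lambda_1\geq z/\vp$.

To see how close Theorem \ref{main} is to being optimal, we turn to bands $M=I\times\Sp^{n-1}$ over the unit sphere, with $\vp$ increasing. For $\theta>0$ let $z_\theta$ solve
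\begin{equation}\label{riccati}
-z'=(n-2)(1+kz)+\theta\vp^{-2}z^2,\qquad z(r_+)=0,
\end{equation}
on its maximal interval $I_\theta\subset I$. Either $I_\theta=I$, or $I_\theta=(r_\theta,r_+]$ and $z_\theta$ blows up to $+\infty$ at $r_\theta$. Consider the condition
\begin{equation}
(\log\vp)''\leq\vp^{-2}z_\theta\,(\log\vp)'\quad\text{on }I_\theta. \tag{$C_\theta$}
\end{equation}
It is weaker than \eqref{logconcave}, and it weakens as $\theta$ grows.

\begin{theorem}\label{bands}
Let $M=I\times\Sp^{n-1}$ and $\vp'>0$ on $(r_-,r_+)$.
\begin{enumerate}
\item[(a)] If $(C_{\theta_n})$ holds, every spin comparison map is an isometry. If in addition $z_{\theta_n}$ blows up, then (ii) is not needed over $\{r_-\}\times\Sp^{n-1}$.
\item[(b)] If $(C_1)$ fails, there is a metric $g\geq g_0$ on $M$ with $R_g=R_{g_0}$, $H_g\geq H_{g_0}$ and $H_g\not\equiv H_{g_0}$.
\item[(c)] For each $n\geq3$ there is such a band which satisfies $(C_\theta)$ for some $\theta<1$ and carries a metric $g\geq g_0$ with $R_g>R_{g_0}$ and $H_g>H_{g_0}$. For $n=3$, every $\theta>3/4$ occurs.
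\end{enumerate}
\end{theorem}

Condition $(C_1)$ comes from linearizing (i)--(iii). It says that $V=\vp\exp\int\vp^{-2}z_1$ satisfies the sub-static inequality $V\Ric-\n^2V+(\Delta V)g_0\geq0$, familiar from \cite{Bre}. It is thus the natural guess for a characterization, and (c) disproves that guess.

\begin{corollary}\label{collar}
Let $M=I\times\Sp^{n-1}$ and $\vp'>0$ on $(r_-,r_+)$. Suppose that $\vp$ is log-concave on an interval $[r_1,r_+]$ with
\[
\int_{r_1}^{r_+}\frac{dr}{\vp}\geq\frac{\pi}{2\sqrt{(n-2)\theta_n}} .
\]
Then every spin comparison map is an isometry.
\end{corollary}

Here $\vp''$ is arbitrary on $[r_-,r_1]$. For example, in every dimension the part of the Schwarzschild manifold between the horizon and a large coordinate sphere is rigid, although \eqref{logconcave} fails inside the photon sphere.

In dimension three we can close the gap. We call a comparison map \emph{rotationally symmetric} if $N=[t_-,t_+]\times\Sp^{n-1}$, $g=dt^2+b(t)^2h$ and $f(t,x)=(\rho(t),x)$ with $\rho(t_\pm)=r_\pm$.

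\begin{theorem}\label{three}
Let $M=I\times\Sp^2$ and $\vp'>0$ on $I$. The following are equivalent.
\begin{enumerate}
\item Equality holds in (i) and (ii) for all comparison maps with $N$ diffeomorphic to $M$.
\item Equality holds in (i) and (ii) for all rotationally symmetric comparison maps.
\item The ordinary differential system \eqref{ode} has no complete detour, in the sense of Definition \ref{detour}.
\end{enumerate}
For each $n\geq4$, the implication $(2)\Rightarrow(1)$ fails for some band $I\times\Sp^{n-1}$ with $\vp'>0$.
\end{theorem}

\begin{corollary}\label{kottler}
Let $M=I\times\Sp^2$, $\vp'>0$ on $I$, and $\vp'^2=1-2\mathsf m/\vp+\mathsf c\,\vp^2$ with $\mathsf m>0$, $\mathsf c\in\mathbb R$. Then (1) holds if and only if $\vp(r_+)\geq3\mathsf m$.
\end{corollary}

For these Schwarzschild and Kottler metrics, \eqref{logconcave} asks instead for $\vp(r_-)\geq3\mathsf m$. We do not determine the best constant in Theorem \ref{bands}(a), nor an exact criterion when $n\geq4$ or when $\vp$ is not monotone.

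\medskip

The paper is arranged as follows. In Section \ref{sec:dirac} we construct the Dirac operator and prove its Schr\"odinger--Lichnerowicz formula. Theorem \ref{main} is proved in Section \ref{sec:llarull}, Theorem \ref{bands} in Section \ref{sec:bands}, and Theorem \ref{three} in Section \ref{sec:three}. The last proof uses level sets instead of spinors.

\section{A Dirac operator with a quadratic potential}\label{sec:dirac}

Let $f:(N,\p N)\to(M,\p M)$ be a spin map satisfying (iii). We write $m=n-1$, $u=\vp^{-2}z$ and $\rho=r\circ f$. Functions on $I$ or $M$ are pulled back to $N$ without change of notation, and a prime always means $d/dr$.

Let $\mc S$ be the $\mathbb Z_2$-graded spinor bundle of $TN\oplus f^*TM$. As in \cite{CW}, its connection $\n$ is induced by $g$ and the \emph{product} metric $\bar g$. We normalize the Clifford actions so that $c(Y)$, for $Y\in TN$, is skew-adjoint with $c(Y)^2=-|Y|^2$, while $\bar c(\bar Y)$, for $\bar Y\in TM$, is self-adjoint with $\bar c(\bar Y)^2=|\bar Y|_{\bar g}^2$. The two actions anti-commute, and both extend to multivectors by antisymmetrization. The Dirac operator $D=\sum c(e_i)\n_{e_i}$ satisfies
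\[
D^2=\n^*\n+\tfrac14R_g+\mc R ,
\]
where the twisting curvature $\mc R$ is linear in $\wedge^2df$. We impose the local boundary condition
\begin{equation}\label{bc}
\chi\sigma=\sigma\quad\text{on }\p N,\qquad\chi=\bar c(\bar\nu)c(\nu).
\end{equation}

Let $\bar e_0=\p_s$, let $\bar e_1,\dots,\bar e_m$ be an $h$-orthonormal frame, and put $\bar c_a=\bar c(\bar e_a)$. The map $L=\vp\,df:(TN,g)\to(TM,\bar g)$ has norm at most one. Set $\ell_a=L^*\bar e_a$, so that $\ell_0=\n\rho$, and define the self-adjoint endomorphisms
\[
S=-\sum_{i,j=1}^mc(\ell_i\wedge\ell_j)\bar c_i\bar c_j,\qquad
\Theta(Y)=-\sum_{i,j=1}^m\bar c_0\,c(Y\wedge\ell_i\wedge\ell_j)\bar c_i\bar c_j .
\]
In an arbitrary $\bar g$-orthonormal basis $\{\bar v_a\}$ of $TM$,
\begin{equation}\label{theta}
\Theta(Y)=-\sum_{a,b}\bar c(\bar e_0\wedge\bar v_a\wedge\bar v_b)\,c(Y\wedge L^*\bar v_a\wedge L^*\bar v_b).
\end{equation}
The Clifford valued two-form $\vp^{-2}\sum\ell_i\wedge\ell_j\otimes\bar c_i\bar c_j$ is the pull-back of a parallel form, hence covariantly closed. Writing $\dv\Theta=\sum(\n_{e_i}\Theta)(e_i)$, we therefore have
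\begin{equation}\label{divfree}
\dv(\vp^{-2}\Theta)=0 .
\end{equation}
This is why no second derivatives of $f$ will appear.

Let $\eta$ be a smooth function on $I$. It will be zero except in Section \ref{sec:suff}. We define
\[
B(Y)=a\,\bar c_0c(Y)-\frac u{4(m-1)}\Theta(Y),\qquad a=\frac m2k+\frac m4u+\eta,
\]
and, with $\Xi=\sum_ic(e_i)B(e_i)=\bar c_0(na-\frac u4S)$,
\begin{equation}\label{hat}
\hat\n_Y=\n_Y+B(Y)+\tfrac1mc(Y)\Xi,\qquad \hat D=\sum_ic(e_i)\hat\n_{e_i}=D-\tfrac1m\Xi .
\end{equation}
For $z=\eta=0$ these are the connection and the operator of \cite{CW}, up to conventions. Terms of the shape of $\Theta$ occur in spinorial mass-charge inequalities \cite{GH}.

\subsection{Schr\"odinger--Lichnerowicz formula}

Let $\bar A$ be the shape operator of $\p M$ with respect to $\bar g$.

\begin{proposition}\label{SL}
If $\sigma$ satisfies \eqref{bc}, then
\begin{equation}\label{sl}
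\begin{split}
\int_N|\hat D\sigma|^2={}&\int_N\Big(|\hat\n\sigma|^2+\tfrac14(R_g-R_{g_0})|\sigma|^2+\la\mc W\sigma,\sigma\ra\Big)\\
&+\int_{\p N}\Big(\tfrac12(H_g-H_{g_0})|\sigma|^2+\la\mc B\sigma,\sigma\ra\Big),
\end{split}
\end{equation}
where, with $j$ running over an orthonormal frame of $\p N$,
\begin{align*}
\mc W&=\tfrac14R_{g_0}+\mc R+a'\bar c_0c(\ell_0)-\frac{z'\,\Theta(\ell_0)}{4(m-1)\vp^2}-\sum_iB(e_i)^2+\tfrac1m\Xi^2,\\
\mc B&=\tfrac12H_{g_0}-\frac1{2\vp}\sum_j\bar c(\bar ALe_j)c(e_j)-B(\nu).
\end{align*}
\end{proposition}

\begin{proof}
Expanding \eqref{hat} gives
\begin{align*}
|\hat D\sigma|^2-|\hat\n\sigma|^2={}&|D\sigma|^2-|\n\sigma|^2-2\operatorname{Re}\sum_i\la\n_{e_i}\sigma,B(e_i)\sigma\ra\\
&-\sum_i|B(e_i)\sigma|^2+\tfrac1m|\Xi\sigma|^2 .
\end{align*}
The cross term equals $\la(\dv B)\sigma,\sigma\ra-\dv\la B\sigma,\sigma\ra$. By \eqref{divfree}, $\dv B$ consists of the third and fourth terms of $\mc W$. Next,
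\[
\int_N\big(|D\sigma|^2-|\n\sigma|^2\big)=\int_N\la(\tfrac14R_g+\mc R)\sigma,\sigma\ra-\int_{\p N}\sum_j\la c(\nu)c(e_j)\n_{e_j}\sigma,\sigma\ra .
\]
Since $c(\nu)c(e_j)$ anti-commutes with $\chi$, we may replace $\n_{e_j}\sigma$ in the last integral by
\[
\tfrac12(1-\chi)\n_{e_j}\sigma=\tfrac12(\n_{e_j}\chi)\chi\sigma=\tfrac12\big(\vp^{-1}\bar c(\bar ALe_j)\bar c(\bar\nu)-c(\n_{e_j}\nu)c(\nu)\big)\sigma .
\]
The boundary contribution becomes $\frac12H_g|\sigma|^2-\frac1{2\vp}\sum_j\la\bar c(\bar ALe_j)c(e_j)\sigma,\sigma\ra$, and \eqref{sl} follows.
\end{proof}

\subsection{The formula under the comparison hypotheses}

Fix $x\in N$. The expressions above make sense for any linear map $L:T_xN\to T_{f(x)}M$, and we write $\mc W(L)$, $S(L)$ and so on.

Suppose first that $L$ is an isometry. Then $\mc S_x$ can be identified with the complexified exterior algebra of $T_xN$, with $c(Y)=Y\wedge{}-\iota_Y$ and $\bar c(LY)=Y\wedge{}+\iota_Y$. The operators $T_a=\bar c_ac(\ell_a)$, $0\leq a\leq m$, are commuting self-adjoint involutions. On a joint eigenspace let $p$ be the number of $i\geq1$ with $T_i=-1$, and put
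\[
\omega=\frac{p(m-p)}{m-1}\in\{0\}\cup[1,\infty).
\]
The operator $W_h=\vp^2\mc R+\frac14R_h$ is the curvature term of the Weitzenb\"ock formula for forms on $(M,\bar g)$. This term is linear in the curvature tensor, is non-negative if the curvature operator is, and equals $p(m-p)$ if $X$ is the unit sphere \cite{GM}. Hence $W_h\geq(m-1)\kappa\omega$.

\begin{lemma}\label{vertex}
If $L$ is an isometry, then
\begin{equation}\label{W}
\begin{split}
\mc W(L)={}&\vp^{-2}\big(W_h-(m-1)\kappa\omega\big)+\tfrac m2(1-T_0)(ku-k')\\
&+\vp^{-2}\omega(\Lambda+T_0z')+\tfrac nmu^2\omega(\omega-1)\\
&+T_0\eta'+\eta\Big(nk+\tfrac nm\eta+u+\tfrac{2(m-1)}mu\omega\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\sum_{i\geq1}T_i=m-2p$. Then $T^2=m^2-4(m-1)\omega$ and $S=T^2-m=(m-1)(m-4\omega)$. Moreover, $\Theta(\ell_0)=T_0S$ and $\Theta(\ell_i)=\bar c_0c(\ell_i)(S-2T_iT+2)$ for $i\geq1$. Thus $B(\ell_a)=\bar c_0c(\ell_a)\beta_a$ and $\Xi=\bar c_0\sum_a\beta_a$, where
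\begin{equation}\label{beta}
\beta_0=\tfrac m2k+\eta+u\omega,\qquad\beta_i=\beta_0+d_i,\quad d_i=\frac{u(T_iT-1)}{2(m-1)} .
\end{equation}
We have $d:=\sum d_i=\frac u2(m-4\omega)$ and
\[
\sum d_i^2-\frac{d^2}m=\frac{u^2T^2}{4(m-1)^2}\Big(m-\frac{T^2}m\Big)=u^2\omega\Big(\frac m{m-1}-\frac{4\omega}m\Big).
\]
Therefore
\begin{align*}
\tfrac1m\Xi^2-\sum_aB(\ell_a)^2={}&\tfrac nm\beta_0^2+\tfrac2m\beta_0d-\Big(\sum d_i^2-\tfrac1md^2\Big)\\
={}&\tfrac{mn}4k^2+\tfrac m2ku+(n-2)ku\omega+u^2\omega\Big(\tfrac nm\omega-\tfrac1{m-1}\Big)\\
&+\eta\Big(nk+\tfrac nm\eta+u+\tfrac{2(m-1)}mu\omega\Big).
\end{align*}
Using $u'=\vp^{-2}z'-2ku$, the third and fourth terms of $\mc W$ add up to
\[
T_0\big(\tfrac m2(k'-ku)+\eta'+\vp^{-2}z'\omega\big).
\]
By \eqref{R0}, the first two add up to $\vp^{-2}W_h-\frac m2k'-\frac{mn}4k^2$. The sum is \eqref{W}, because $\frac nm-\frac1{m-1}=\theta_n$.
\end{proof}

To pass from isometries to contractions, we use that the latter form the rank-one convex hull of the former, a standard fact in the calculus of variations \cite{DM}.

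\begin{lemma}\label{concave}
Let $Lv_a=\mu_a\bar v_a$ for orthonormal bases $v_1,\dots,v_n$ and $\bar v_1,\dots,\bar v_n$. For fixed $\sigma\in\mc S_x$, the number $\la\mc W(L)\sigma,\sigma\ra$ is a concave function of each $\mu_a$ separately. In particular, if $\mc W(L)\geq0$ for all isometries, then $\mc W(L)\geq0$ whenever $\|L\|\leq1$.
\end{lemma}

\begin{proof}
When $\mu_1$ varies, each $\ell_a$ changes by a multiple of $v_1$. So all wedge products of the $\ell_a$ are affine in $\mu_1$. Hence $B$ and the first four terms of $\mc W$ are affine in $\mu_1$, and $\dot B=\p B/\p\mu_1$ satisfies $\dot B(v_1)=0$. The coefficient of $\mu_1^2$ in $\la\mc W\sigma,\sigma\ra$ is
\begin{equation}\label{CS}
\frac1m\Big|\sum_{i=2}^nc(v_i)\dot B(v_i)\sigma\Big|^2-\sum_{i=2}^n|\dot B(v_i)\sigma|^2 .
\end{equation}
It is non-positive by the Cauchy--Schwarz inequality, since the sums have $m$ terms. So the minimum over $\mu\in[-1,1]^n$ is attained at a vertex. The last assertion now follows from the singular value decomposition.
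\end{proof}

\begin{lemma}\label{boundary}
If \eqref{c3} holds and $\chi\sigma=\sigma$, then $\la\mc B\sigma,\sigma\ra\geq-\eta\,\bar g(\bar\nu,\p_s)|\sigma|^2$.
\end{lemma}

\begin{proof}
By \eqref{theta}, $\mc B$ depends only on the restriction $L':T\p N\to T\p M$ of $L$, and it is affine in each singular value of $L'$. So we may assume that $L'$ is an isometry. Let $\bar v_j=L'v_j$ be the principal directions. The involutions $T_j'=\bar c(\bar v_j)c(v_j)$ commute with each other and with $\chi$. Define $p$ and $\omega$ from them as before.

Write $\bar e_0=\nu_0\bar\nu+\bar e_0^\top$. The part of $B(\nu)$ coming from $\bar e_0^\top$ anti-commutes with $\chi$ and does not contribute. The remaining part is $\nu_0\chi(\frac m2k+\eta+u\omega)$, as in \eqref{beta}. Since $H_{g_0}=\vp^{-1}\sum\lambda_j+mk\nu_0$, the compression of $\mc B$ to $\{\chi=1\}$ is
\[
\vp^{-1}\sum_{j:\,T_j'=-1}\lambda_j-\nu_0u\omega-\nu_0\eta .
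\]
This is at least $-\nu_0\eta$ by \eqref{c3}.
\end{proof}

\section{Llarull theorem without log-concavity}\label{sec:llarull}

\subsection{The equality case}

\begin{proposition}\label{local}
Let $\eta=0$, and assume \eqref{c1}, \eqref{c2} and either (A) or (B). Let $N'\subset N$ be a connected open set on which $\rho$ is not constant. If a non-zero section $\sigma$ over $N'$ satisfies $\hat\n\sigma=0$ and $\la\mc W\sigma,\sigma\ra=0$, then $f$ is a local isometry on $N'$.
\end{proposition}

\begin{proof}
The section $\sigma$ has no zeros, and each term of \eqref{W} is non-negative. Suppose that $L$ has a singular value $\mu_1<1$ at some point. In the notation of Lemma \ref{concave}, let $L_t$ be the map with $\mu=(t,1,\dots,1)$. A non-negative concave function with an interior zero vanishes identically. Applying this in one variable after another, we get
\begin{equation}\label{segment}
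\la\mc W(L_t)\sigma,\sigma\ra=0\quad\text{for all }t\in[-1,1].
\end{equation}

\emph{Case (A).} By \eqref{W}, $\bar c_0c(L_{\pm1}^*\bar e_0)\sigma=\sigma$ for both signs, so $\bar v_1\perp\bar e_0$. Also, $W_h-(m-1)\kappa\omega$ annihilates $\sigma$ for both $L_{\pm1}$. This is the Weitzenb\"ock term of the non-negative curvature operator $\mathrm{Rm}_h-\kappa$. Averaging over the two signs deletes the terms of the twisting curvature which contain $c(v_1)$. By the Bianchi identity, the terms which remain and contain $\bar c(\bar v_1)$ add up to $\frac12\bar c(\bar v_1)$ times an operator built from $c(v_j)$ and $\bar c(\bar v_j)$ with $j\geq2$. We avoid these terms by the following direct estimate.

Let $\xi_\alpha$ be an orthonormal eigenbasis of $\mathrm{Rm}_h-\kappa$ on $\wedge^2TX$, with eigenvalues $r_\alpha\geq0$, and let $\mc R'$ and $R'$ be the corresponding twisting curvature and scalar curvature. Then $\vp^2\mc R'(L)=\pm\frac12\sum r_\alpha c(L^*\xi_\alpha)\bar c(\xi_\alpha)$, and the Bianchi identity gives
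\[
\sum r_\alpha|\bar c(\xi_\alpha)\sigma|^2=\tfrac12R'|\sigma|^2,\qquad
\sum r_\alpha|c(L_0^*\xi_\alpha)\sigma|^2=\big(\tfrac12R'-\Ric'(\bar v_1,\bar v_1)\big)|\sigma|^2,
\]
as in \cite{GS}, where $\Ric'=\Ric_h-(n-2)\kappa>0$. By the Cauchy--Schwarz inequality, $\la(\vp^2\mc R'(L_0)+\frac14R')\sigma,\sigma\ra>0$. But this number is the average of its values at $L_{\pm1}$, which vanish. This is a contradiction.

\emph{Case (B).} There is an open dense set $I'\subset I$ on which $k\neq0$ and $z$ has no simple zero. Suppose that the point under consideration has $\rho\in I'$.

We claim that $\bar v_1=\pm\bar e_0$. If $z=z'=0$ at $\rho$, then \eqref{W} and \eqref{segment} give $S(L_{\pm1})\sigma=m(m-1)\sigma$. By averaging, the same holds for $L_0$. This forces $|L_0^*\bar e_i|=1$ for $i\geq1$, which is the claim. If $z\neq0$, we use that \eqref{CS} vanishes for $L_t$. By \eqref{theta}, this means that
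\[
c(v_i)\dot B(v_i)\sigma=\frac u{2(m-1)}\sum_{j\neq1,i}\bar c(\bar e_0\wedge\bar v_1\wedge\bar v_j)c(v_1)c(v_j)\sigma
\]
is independent of $i\geq2$. So the summands are independent of $j\geq2$, and so is $|\bar e_0\wedge\bar v_1\wedge\bar v_j|$. As $L_t$ is isometric on $v_1^\perp$, we may choose the bases so that $\bar e_0\in\operatorname{span}(\bar v_1,\bar v_2)$. Then $\bar e_0\wedge\bar v_1\wedge\bar v_3=0$, and the claim follows.

The claim applies to every singular value less than one, so $L=L_{\mu_1}$. The isometries $L_{\pm1}$ have the same $T_1,\dots,T_m$ and opposite $T_0$. Adding \eqref{W} for the two of them gives $\Lambda\omega\sigma=0$. Thus on the open set $U\subset N'$ where $\rho\in I'$ and $L$ is not an isometry,
\begin{equation}\label{fibre}
\ell_1,\dots,\ell_m\text{ are orthonormal},\quad\ell_0\perp\ell_i,\quad|\ell_0|<1,\quad T_iT_j\sigma=\sigma\quad(i,j\geq1).
\end{equation}

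On $U$ consider $K(Y)=m(m-1)\bar c_0c(Y)-\Theta(Y)$. By \eqref{fibre}, $K(Y)\sigma=0$ if $Y\perp\ell_1,\dots,\ell_m$, and $K(\ell_i)\sigma=2(m-1)\bar c_0c(\ell_i)\sigma$. The latter is orthogonal to $\sigma$, since $\bar c_0c(\ell_i)$ anti-commutes with $T_iT_j$ for $j\neq i$. Hence the one-form $\la K\sigma,\sigma\ra$ vanishes. By \eqref{beta}, the equation $\hat\n\sigma=0$ gives $\n_{\ell_i}\sigma=\frac k2\bar c_0c(\ell_i)\sigma$. By \eqref{divfree}, $\dv K=-2k\Theta(\ell_0)$. Consequently
\[
0=\dv\la K\sigma,\sigma\ra=2m(m-1)k\big(|\sigma|^2-\la\bar c_0c(\ell_0)\sigma,\sigma\ra\big).
\]
This contradicts $k\neq0$ and $|\ell_0|<1$, so $U$ is empty.

The subset of $N'$ where $L$ is an isometry is therefore non-empty, and it is closed. Near each of its points $d\rho\neq0$, so $\rho^{-1}(I')$ is dense there. Hence this subset is also open, and it equals $N'$.
\end{proof}

\subsection{Domains with non-zero Euler characteristic}

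\begin{proof}[Proof of Theorem \ref{main} when $\chi(M)\neq0$]
Take $\eta=0$. The condition \eqref{bc} is elliptic, and the graded operator $D$ with this condition has index $\pm\deg(f)\chi(M)$; see \cite{Lott}, \cite{WXY} and \cite[Section 3.1]{CW}. As $\Xi$ is odd and of order zero, there is a solution $\sigma\neq0$ of $\hat D\sigma=0$ and \eqref{bc}.

By Lemmas \ref{vertex}, \ref{concave} and \ref{boundary}, all terms on the right of \eqref{sl} are non-negative, so they all vanish. In particular $\sigma$ is $\hat\n$-parallel and has no zeros. This gives equality in (i) and (ii), and Proposition \ref{local} covers the cases (A) and (B).

Finally, let \eqref{c3} be strict. For an isometry $L'$, the proof of Lemma \ref{boundary} shows that $\la\mc B(L')\sigma,\sigma\ra=0$ implies $\bar c(L'Y)\sigma=c(Y)\sigma$ for all $Y\in T\p N$. This determines $L'$. A singular value of $L|_{T\p N}$ less than one would produce two such isometries, as in \eqref{segment}. So $f|_{\p N}$ is a local isometry.
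\end{proof}

\subsection{Bands over odd-dimensional spheres}\label{sec:odd}

Here the index is replaced by a spectral flow, as in Li--Su--Wang \cite{LSW} and B\"ar \cite{Bar}.

\begin{proof}[Proof of Theorem \ref{main} when $M=I\times\Sp^m$ and $m$ is odd]
Write $f=(\rho,f_X)$, and let $\p_\pm N$ be the part of $\p N$ where $\rho=r_\pm$. Let $\Gamma$ be a multiple of $\bar c_1\cdots\bar c_m$ with $\Gamma^2=-1$. It is parallel, odd and skew-adjoint. It commutes with $\bar c_1,\dots,\bar c_m$ and anti-commutes with $\bar c_0$ and $c(Y)$. For $\tau\in[-1,1]$, consider the Clifford connection
\[
\n^\tau_Y=\n_Y+\tfrac\tau2\Gamma\bar c(df_X(Y)).
\]
Its twisting curvature is $1-\tau^2$ times that of $\n$. The added term commutes with $\bar c_0$ and $\chi$. The identity \eqref{divfree} persists, because $[\bar c_l,\bar c_i\bar c_j]=0$ for distinct $i,j,l$.

Define $\hat\n^\tau$ and $\hat D^\tau$ from $\n^\tau$, with $(1-\tau^2)\Theta$ in place of $\Theta$. Then Proposition \ref{SL} holds with $L$ replaced by the contraction $L^\tau$ given by the vectors $\ell_0,\sqrt{1-\tau^2}\,\ell_1,\dots,\sqrt{1-\tau^2}\,\ell_m$.

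We show that some $\hat D^\tau$ has a kernel. The even part of $\mc S$ is $S_N\otimes f_X^*S_{\Sp^m}$, with commuting Clifford actions $\Gamma c$ and $\Gamma\bar c$, and $\Gamma\bar c_0$ is the chirality operator of $S_N$. There $\Gamma D^\tau$ is the Dirac operator twisted by the connection $\n_Z+\frac\tau2Z\cdot$ of $S_{\Sp^m}$. At $\tau=\pm1$ this connection is trivialized by Killing spinors, so the two ends of the family are gauge equivalent.

The condition \eqref{bc} is the self-adjoint chiral boundary condition, with opposite signs on $\p_+N$ and $\p_-N$. By the main theorem of Gorokhovsky--Lesch \cite{GL}, the spectral flow of such a family equals, up to sign, that of the induced family of Dirac operators on $\p_+N$. The latter is $\pm\deg(f_X|_{\p_+N})=\pm\deg f$ by \cite[Proposition 3.3]{LSW}; see also \cite{Bar}. The perturbation $\Gamma(\hat D^\tau-D^\tau)$ is bounded and self-adjoint. At $\tau=\pm1$ it equals $-\frac nma\,\Gamma\bar c_0$, which commutes with the gauge transformation. So it does not change the spectral flow.

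Thus $\hat D^\tau\sigma=0$ and \eqref{bc} have a non-zero solution for some $\tau$. As before, we get equality in (i) and (ii). In cases (A) and (B), the pointwise arguments in the proof of Proposition \ref{local}, up to \eqref{fibre}, apply to $L^\tau$. They give $\sqrt{1-\tau^2}\,|\ell_1|=1$ at some point. Hence $\tau=0$, and Proposition \ref{local} applies.
\end{proof}

\section{Bands over round spheres}\label{sec:bands}

In this section $M=I\times\Sp^m$, $\kappa=1$, and $k>0$ on $(r_-,r_+)$. Condition \eqref{c3} reduces to $z(r_-)\geq0\geq z(r_+)$.

\subsection{The sufficient condition}\label{sec:suff}

Where $z>0$, the inequality \eqref{c2} with a general constant $\theta$ reads
\begin{equation}\label{inverse}
|(1/z)'|\leq\theta\vp^{-2}+(n-2)(z^{-2}+kz^{-1}).
\end{equation}
Fix a smooth convex function $\psi$ which is constant on $[0,\frac12]$ and equals the identity on $[2,\infty)$. The \emph{truncation} $z^{[j]}=j/\psi(j/z)$ equals $z$ where $z\leq j/2$, lies between $j/2$ and $z$ elsewhere, and is constant where $z\geq2j$. Since $0\leq\psi'\leq1$, truncation preserves \eqref{inverse}.

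\begin{proof}[Proof of Theorem \ref{bands}(a)]
Let $\theta=\theta_n$. As $M$ is simply connected, it suffices to show that $f$ is a local isometry. If $I_\theta=I$, this is case (B) of Theorem \ref{main} with $z=z_\theta$. So assume that $z_\theta$ blows up, and assume (ii) only on $\p_+N$.

There is a non-increasing $z$ on $(r_-,r_+]$ which satisfies \eqref{c1}, \eqref{c2}, $z(r_+)=0$, and $1/z\leq C(r-r_-)$ near $r_-$. If $r_\theta=r_-$, take $z_\theta$. Otherwise choose a smooth $y_0$ on $(r_-,r_\theta]$, tending to zero at $r_-$, with $0<y_0'\leq\theta\vp^{-2}$ and $\vp^2k'y_0\leq k$. On $(r_\theta,r_+]$ take $z=z_\theta^{[j]}$ with $j$ large, so that $1/z$ is a small constant $c$ near $r_\theta$. On $(r_-,r_\theta]$ let $1/z$ be a smoothing from below of $\min(y_0,c)$.

Given $\ve>0$, we use the operator of Section \ref{sec:dirac} with $z^{[j]}$ in place of $z$, and with
\[
u_j=\vp^{-2}z^{[j]},\qquad\eta(r)=\ve\exp\Big(\frac12\int_r^{r_+}u_j\Big).
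\]
The last line of \eqref{W} is then at least $\ve u_j/2$. Take $j\geq1/\ve$ so large that this exceeds $m\max|k'|$ wherever $z^{[j]}\neq z$. Then $\mc W\geq0$ on $N$. Since $\int z=\infty$, we may also arrange that $2\eta(r_-)\geq\max|H_g-H_{g_0}|$.

As in Section \ref{sec:llarull}, there is a non-zero solution $\sigma_\ve$ of $\hat D^\tau\sigma_\ve=0$ and \eqref{bc} for some $\tau=\tau_\ve$, where $\tau=0$ if $m$ is even. By \eqref{sl} and Lemma \ref{boundary},
\[
\int_N\big(|\hat\n^\tau\sigma_\ve|^2+\la\mc W\sigma_\ve,\sigma_\ve\ra\big)\leq\ve\int_{\p_+N}|\sigma_\ve|^2 .
\]
The integral on the right is not zero, for otherwise $\sigma_\ve$ would be a parallel section with zeros. We normalize it to one.

Let $\ve\to0$ along a sequence for which $\tau_\ve$ converges. On compact subsets of $\{\rho>r_-\}$, we have $z^{[j]}=z$ eventually, and $\eta\to0$ smoothly. By the Poincar\'e inequality, $\sigma_\ve$ is locally bounded in $H^1$ on the components of $\{\rho>r_-\}$ which meet $\p_+N$. The trace on $\p_+N$ is compact. So a weak limit $\sigma$ is non-zero on one such component $N'$, is parallel, and satisfies $\la\mc W\sigma,\sigma\ra=0$.

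The function $\rho$ is not constant on $N'$, because $N$ is connected and $f$ is onto. As in Section \ref{sec:odd}, the limit of $\tau_\ve$ is zero. By Proposition \ref{local}, whose proof is local, $f$ is a local isometry on $N'$. A point of $\overline{N'}\setminus N'$ is a minimum point of $\rho$ at which $|\n\rho|=1$, so it lies on $\p N$. Hence $N'$ contains the interior of $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{collar}]
By \eqref{riccati}, the function $v=z_\theta/\vp$ satisfies $-\vp v'\geq n-2+\theta v^2$. Therefore
\begin{equation}\label{blowup}
\int_r^{r_+}\vp^{-1}<\frac\pi{2\sqrt{(n-2)\theta}}\quad\text{for all }r\in I_\theta .
\end{equation}
So $I_{\theta_n}\subset(r_1,r_+]$, and $(C_{\theta_n})$ holds.
\end{proof}

\subsection{Rotationally symmetric competitors}

Let $g=dt^2+b(t)^2h$ and $f(t,x)=(\rho(t),x)$. With $\vp$ and $k$ evaluated at $\rho(t)$, put
\[
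y=\dot b/b-k,\qquad\delta=\tfrac12(\vp^{-2}-b^{-2}),\qquad\beta=1-\dot\rho .
\]
By \eqref{R0}, the equation $R_g=f^*R_{g_0}$ amounts to
\begin{equation}\label{ode}
\begin{aligned}
\dot y&=-(n-2)\delta-nky-\tfrac n2y^2+k'\beta,\\
\dot\delta&=\vp^{-2}(y+k\beta)-2(k+y)\delta .
\end{aligned}
\end{equation}
Condition (i) replaces the first equality by $\leq$. Condition (ii) says that $y(t_-)\leq0\leq y(t_+)$, and (iii) says that $\delta\geq0$ and $0\leq\beta\leq2$.

\begin{definition}\label{detour}
A \emph{detour} is a smooth function $\rho:[r_-,t_+]\to I$ with $|\dot\rho|\leq1$, together with a solution of \eqref{ode}, such that for some $t_0\in[r_-,t_+)$
\[
\rho(t)=t\ \text{ and }\ y=\delta=0\ \text{ on }[r_-,t_0],\qquad y>0\ \text{ on }(t_0,t_+].
\]
It is \emph{complete} if $\rho(t_+)=r_+$.
\end{definition}

Along a detour, $\frac d{dt}\log(b/\vp)=y+k\beta\geq0$, so $\delta\geq0$. A complete detour is thus a rotationally symmetric comparison map for which (ii) is strict at $t_+$.

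\begin{lemma}\label{start}
Let $t_0\in(r_-,r_+)$ and $k'(t_0)>0$. There is $\ve_0>0$ with the following property. If $\beta$ vanishes up to $t_0$ and is non-decreasing with values in $(0,2]$ on $(t_0,t_0+\ve_0]$, then it defines a detour on $[r_-,t_0+\ve_0]$.
\end{lemma}

\begin{proof}
Gronwall's inequality gives $|y|+|\delta|\leq C\int_{t_0}^t\beta\leq C\ve_0\beta(t)$. So $\dot y>0$ after $t_0$ if $\ve_0$ is small.
\end{proof}

\begin{lemma}\label{barrier}
Let $z\geq0$ satisfy \eqref{c1} and $|z'|\leq(n-2)(1+kz)+\min(1,\frac n4)\vp^{-2}z^2$ on $I$. Then $y\leq z\delta$ along every detour. If also $z(r_+)=0$, every rotationally symmetric comparison map has equality in (i) and (ii).
\end{lemma}

\begin{proof}
Let $Q=y-z(\rho)\delta$. Substituting $y=Q+z\delta$ in \eqref{ode}, we get
\begin{equation}\label{Q}
\begin{split}
\dot Q={}&cQ+(k'-ku)\beta\\
&-\delta\big[(n-2)(1+kz)+\dot\rho z'+\vp^{-2}z^2+(\tfrac n2-2)z^2\delta\big]
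\end{split}
\end{equation}
for a smooth function $c$, with $\leq$ under (i). Since $0\leq\delta\leq\frac12\vp^{-2}$, we have $\dot Q\leq cQ$. As $Q\leq0$ initially, $Q\leq0$ throughout. For a comparison map with $z(r_+)=0$ we have $Q(t_+)=y(t_+)\geq0$. So $Q\equiv0$, and all inequalities used are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}(b)]
Let $u=\vp^{-2}z_1$. We have $k'>ku\geq0$ on a short interval $[t_0,t_0+2\ve_0]$ interior to $I_1$. Let $\beta_0$ be a smooth function supported in this interval, positive inside it and increasing on its first half. Take $\beta=\ve\beta_0$. For small $\ve$, $\rho$ is a diffeomorphism of $[r_-,t_+]$ onto $I$, with $t_+=r_++O(\ve)$.

On $I$ we have $(y,\delta)=\ve(y_1,\delta_1)+O(\ve^2)$. Put $Q_1=y_1-z_1\delta_1$. Linearizing \eqref{ode} and using \eqref{riccati} with $\theta=1$, we obtain
\[
\dot Q_1=-(nk+u)Q_1+(k'-ku)\beta_0,\qquad\dot\delta_1=(u-2k)\delta_1+\vp^{-2}(Q_1+k\beta_0).
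\]
Hence $Q_1>0$, $\delta_1\geq0$ and $y_1>0$ on $(t_0,r_+]$. So $y>0$ on $[t_0+\ve_0,t_+]$ for small $\ve$, and $y>0$ on $(t_0,t_0+\ve_0]$ by Lemma \ref{start}. We have found a complete detour, and its push-forward to $M$ is the required metric.
\end{proof}

\subsection{The necessary condition is not sufficient}

\begin{lemma}\label{long}
There are $l>\pi/(2\sqrt{n-2})$ and a metric $g=dt^2+g_t$ on $[-l,0]\times\Sp^m$ with $g_t>h$ and $R_g>m(m-1)$, for which $\{t=0\}$ is totally geodesic. If $n=3$, any $l<\pi/\sqrt3$ is possible.
\end{lemma}

\begin{proof}
For $n=3$ take $g_t=b^2h$ with $b=C\cos^{2/3}(\sqrt3\,t/2)$ and $C$ large. Then $R_g=2+2b^{-2}$.

Let $q=n-2\geq2$. The metric $g'=dt^2+b(t)^2g_{\Sp^q}+a(t)^2dx^2$ has $R_{g'}-q(q+1)=2a^{-1}\mc L_ba$, where
\[
\mc L_ba=-\ddot a-q\frac{\dot b}b\dot a+\frac q2\Big((q-1)\frac{1-\dot b^2}{b^2}-2\frac{\ddot b}b-(q+1)\Big)a .
\]
Let $l_0=\pi/(2\sqrt q)$. The first Dirichlet eigenvalue of $\mc L_1$ on $[-l_0,l_0]$ is zero, with eigenfunction $a_0=\cos\sqrt q\,t$. For $b=1+\ve b_1$, its derivative at $\ve=0$ is a positive multiple of
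\[
-\int a_0\big(\dot b_1\dot a_0+(q-1)b_1a_0+\ddot b_1a_0\big)=\int b_1(a_0^2-\dot a_0^2).
\]
This is positive for an even function $b_1>0$ concentrated near $t=0$. So for some even $b>1$ the first eigenvalue is positive on a slightly larger symmetric interval. Let $a$ be its eigenfunction, which is even. After scaling $a$, we have $a\geq b$ and $R_{g'}>q(q+1)=m(m-1)$ on $[-l,l]$ for some $l>l_0$.

It remains to close up the cross-sections. Write $h=d\vartheta^2+\sin^2\vartheta\,g_{\Sp^q}$. Let $\zeta(\vartheta)\in[0,1]$ vanish for $\sin\vartheta\leq\gamma$ and equal one for $\sin\vartheta\geq2\gamma$. Put
\[
g_t=b^2\Big((1+C^2\sin^2\vartheta)(a/b)^{2\zeta}d\vartheta^2+\sin^2\vartheta\,g_{\Sp^q}\Big)>h .
\]
The difference $R_g-R_{g_t}$ is bounded independently of $C$ and $\gamma$, and it equals $R_{g'}-q(q-1)b^{-2}$ where $\zeta=1$. On $\{\sin\vartheta\geq\gamma\}$, we have $b^2R_{g_t}\to q(q-1)/\sin^2\vartheta$ uniformly as $C\to\infty$. On $\{\sin\vartheta\leq\gamma\}$, the metric $b^{-2}g_t$ is that of an ellipsoid of revolution, and
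\[
b^2R_{g_t}\geq q(q-1)\frac{1+C^2}{1+C^2\gamma^2}.
\]
Choosing first $\gamma$ small and then $C$ large, we get $R_g>m(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}(c)]
Translate the band of Lemma \ref{long} to $[0,l]$, and perturb the metric so that $H_g>0$ at $t=l$. Extend it to $[-1,l]\times\Sp^m$ in the form $dt^2+g_t$, with $g_t>h$ and with $H_g>0$ at $t=-1$.

Let $\xi$ be smooth and non-decreasing, equal to $1+x$ on $[0,1]$ and constant on $[2,\infty)$. Define $\vp$ on $I=[0,l]$ by $\vp(0)=1$ and $k(r)=\ve^2\xi(r/\ve^3)$. As $\ve\to0$, we have $\vp\to1$ and $H_{g_0}\to0$. By \eqref{R0},
\[
R_{g_0}\leq m(m-1)\ \text{ on }I,\qquad R_{g_0}\leq m(m-1)-2m/\ve\ \text{ on }[0,\ve^3].
\]
Choose a diffeomorphism $\rho:[-1,l]\to I$ with $0<\dot\rho\leq1$ and $\rho(t)=t$ for $t\geq\ve^3$. For small $\ve$, the diffeomorphism $(t,x)\mapsto(\rho(t),x)$ is a comparison map with (i) and (ii) strict. On the other hand, $\vp$ is log-concave on $[2\ve^3,l]$. By \eqref{blowup}, $(C_\theta)$ holds for small $\ve$ whenever $l>\pi/(2\sqrt{(n-2)\theta})$.
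\end{proof}

In this example $(C_1)$ holds and $k>0$ on $I$. For $n\geq4$ and large $j$, the truncation $z_1^{[j]}$, extended by a constant, therefore satisfies the hypotheses of Lemma \ref{barrier}. This proves the last assertion of Theorem \ref{three}.

\section{The exact criterion in dimension three}\label{sec:three}

Let $n=3$ and $k>0$ on $I$. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{three} are clear, so we assume (3). We build a barrier out of all detours, and then transplant it to an arbitrary competitor.

\subsection{A Hamilton--Jacobi barrier}

In the variables $w=b^{-2}$ and $H=2\dot b/b$, the system \eqref{ode} reads
\[
\dot w=-Hw,\qquad\dot H=w-\tfrac34H^2-\tfrac12R_{g_0}(\rho).
\]
Let $\mc K$ consist of the states $(\rho,w,H)$ attained along detours, together with the model states $(r,\vp^{-2},2k)$. From now on $z\geq0$ is an independent variable. Define
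\[
\alpha(r,z)=\sup\{H+zw:(r,w,H)\in\mc K\},\qquad\alpha_0(r,z)=2k+z\vp^{-2}.
\]
Lemma \ref{barrier} applies with a large constant $Z$. It shows that $0<w\leq\vp^{-2}$ and $0\leq H-2k\leq Z(\vp^{-2}-w)$ on $\mc K$. So $\mc K$ is bounded, and
\begin{equation}\label{alpha}
\alpha\geq\alpha_0,\qquad\alpha=\alpha_0\ \text{ for }z\geq Z,\qquad\alpha(r_+,0)=2k(r_+).
\end{equation}
The last equality is hypothesis (3).

\begin{lemma}\label{HJ}
The function $\alpha$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{hj}
|\alpha_r|+\alpha_z+\tfrac12z\alpha\alpha_z+\tfrac14z^2\alpha_z^2\leq\tfrac34\alpha^2+\tfrac12R_{g_0}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\alpha$ is Lipschitz in $z$. For fixed $z$, along any solution,
\[
\frac d{dt}(H+zw)=G:=w-\tfrac34H^2-\tfrac12R_{g_0}-zHw .
\]
Given $(r,w,H)\in\mc K$ with $y>0$, continue its detour with $\dot\rho=\pm1$. By rounding off the corner of $\rho$, we see that, as long as $y>0$, each new state is a limit of states in $\mc K$ with the same first coordinate. If $y$ reaches zero, or is zero at the start, then $H+zw\leq\alpha_0$ at that moment. Since $\alpha\geq\alpha_0$, in all cases $\alpha(r\pm t,z)\geq H+zw-Ct$ whenever $t>0$ and $r\pm t\in I$. So $\alpha$ is Lipschitz in $r$.

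Let $(r,z)$ be an interior point of differentiability, and let $(r,w,H)$ be the limit of a maximizing sequence. Then $w=\alpha_z$ and $H=\alpha-z\alpha_z$, and \eqref{hj} is the inequality $|\alpha_r|+G\leq0$.

If $\alpha(r,z)>\alpha_0(r,z)$, then $H>2k$. So the continuations above keep $y>0$ for a uniform time, and $\alpha(r\pm t,z)\geq\alpha(r,z)+tG-Ct^2$. This gives $\pm\alpha_r\geq G$, as required.

If $\alpha(r,z)=\alpha_0(r,z)$, the two functions have the same gradient there. Then $(r,w,H)$ is the model state and $\alpha_r=G=2(k'-\vp^{-2}zk)$. We have to show that $G\leq0$, which is clear if $k'(r)\leq0$. If $k'(r)>0$, use the detours of Lemma \ref{start} with $t_0=r$ and with $\beta$ rising to $2$ arbitrarily fast. They give $\alpha(r-t,z)\geq\alpha(r,z)+tG-Ct^2$, that is, $-G\geq G$.
\end{proof}

Fix $\ve>0$. On $I\times[0,Z+2]$ we replace $(\alpha-\alpha_0)(x)$ by the average of $(\alpha-\alpha_0)((1-s)x+sx')$ against a smooth probability density in $x'$, supported in the interior. The left side of \eqref{hj} is convex in $(\alpha_r,\alpha_z)$. So for small $s$, Jensen's inequality yields a \emph{smooth} function, again denoted by $\alpha$, which satisfies \eqref{hj} up to an error $\ve$, and
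\begin{equation}\label{alpha2}
\alpha\geq\alpha_0>0,\qquad\alpha=\alpha_0\ \text{ for }z\geq Z+1,\qquad\alpha(r_+,0)\leq2k(r_+)+\ve .
\end{equation}
Its $C^1$ norm is bounded independently of $\ve$.

\subsection{A semilinear equation and its level sets}

We use the level set method of Stern \cite{Ste}, which was adapted to bands in \cite{HKKZ}. Here the equation is chosen to match $\alpha$.

Let $f=(\rho,f_X)$ be a comparison map with $N$ diffeomorphic to $M$. By (iv), $\p_-N$ and $\p_+N$ are the two boundary spheres. Let $E$ be the vector field dual to the pull-back by $f_X$ of the area form of $\Sp^2$, divided by $\deg(f_X|_{\p_+N})$. Then $\dv E=0$, $|E|\leq\vp^{-2}$, and the outward flux of $E$ through $\p_+N$ is $4\pi$.

Choose a smooth concave non-decreasing function $\zeta:[0,\infty)\to[0,Z+2]$ with $\zeta(x)=x$ for $x\leq Z+1$, and constant for large $x$. For a function $v\geq0$, at points where $P=|\n v|>0$, put
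\begin{gather*}
\mathbf n=-\n v/P,\qquad x=v/P,\qquad z=\zeta(x),\qquad\gamma=x\zeta'(x)/\zeta(x)\in[0,1],\\
\tilde E=\gamma\alpha_z\mathbf n+(1-\gamma)E,\qquad e=z\la\tilde E,\mathbf n\ra,\qquad F=\tfrac32\alpha-\tfrac12e .
\end{gather*}
Here $\alpha$ and its derivatives are evaluated at $(\rho,z)$, and $\gamma=1$ at $x=0$. We solve
\begin{equation}\label{pde}
\Delta v=-FP\ \text{ in }N,\qquad v=1\ \text{ on }\p_-N,\qquad v=0\ \text{ on }\p_+N .
\end{equation}
The right side is understood as zero where $P=0$, and is evaluated at $\max(v,0)$. It is a locally Lipschitz function of $(v,\n v)$ and of the point of $N$. It is bounded by $C|\n v|$, with $C$ independent of $\ve$.

The maximum principle, the $L^q$ estimates and interpolation give $0\leq v\leq1$ and a priori bounds in $W^{2,q}$ for all $q<\infty$, uniformly in $\ve$. So a solution exists by the Leray--Schauder theorem \cite{GT}. It belongs to $W^{3,q}$ and is smooth where $P>0$. By the Hopf lemma, $P>0$ on $\p N$.

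The Morse--Sard theorem holds for $W^{3,q}$ functions of three variables with $q>3$ \cite{DP}. So almost every level set $\Sigma_t=\{v=t\}$ is regular. By the maximum principle, $\{v>t\}$ and $\{v<t\}$ are connected. As $N$ is simply connected, a regular level set is then connected too. Writing $K$ for its Gauss curvature, we conclude that
\begin{equation}\label{GB}
\int_{\Sigma_t}K\leq4\pi=\int_{\Sigma_t}\la E,\mathbf n\ra .
\end{equation}
Below, $A$ and $H=\dv\mathbf n$ denote the second fundamental form and the mean curvature of the level sets.

\begin{lemma}\label{divergence}
Where $P>0$, the vector field $\mc Z=\n P+(\Delta v)\mathbf n+P(\alpha\mathbf n-zE)$ satisfies
\[
P^{-1}\dv\mc Z\geq\tfrac12(R_g-R_{g_0})-\ve+\mc J,\qquad\mc J:=\tfrac34(H-\alpha+e)^2-K+\la E,\mathbf n\ra .
\]
\end{lemma}

\begin{proof}
Let $J=\n P/P$, and let $\top$ denote the part tangent to the level sets. The equation says that $\dv(P\mathbf n)=FP$, so $\la J,\mathbf n\ra=F-H$. The Bochner formula and the Gauss equation give
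\[
P^{-1}\dv\big(\n P+(\Delta v)\mathbf n\big)=|J^\top|^2+\tfrac12(R_g+|A|^2-H^2)-K-H\la J,\mathbf n\ra .
\]
Since $\n z=-\zeta'\mathbf n-\gamma zJ$, we also have
\[
P^{-1}\dv\big(P(\alpha\mathbf n-zE)\big)=\alpha_r\la\n\rho,\mathbf n\ra-\zeta'\big(\alpha_z-\la E,\mathbf n\ra\big)+\alpha F-z\la\tilde E,J\ra .
\]
We add these, and use $|\n\rho|\leq1$, $|A|^2\geq\frac12H^2$, $|J^\top|^2-z\la\tilde E,J^\top\ra\geq-\frac14z^2|\tilde E^\top|^2$ and the identity
\[
-\tfrac14H^2-(H+e)(F-H)+\alpha F=\tfrac34(H-\alpha+e)^2+\tfrac34\alpha^2-\tfrac12\alpha e-\tfrac14e^2 .
\]
The result is
\begin{align*}
P^{-1}\dv\mc Z\geq{}&\tfrac12R_g+\mc J+\tfrac34\alpha^2-|\alpha_r|\\
&-\Big[\zeta'\alpha_z+(1-\zeta')\la E,\mathbf n\ra+\tfrac12z\alpha\la\tilde E,\mathbf n\ra+\tfrac14z^2|\tilde E|^2\Big].
\end{align*}
If $x\leq Z+1$, then $\zeta'=\gamma=1$ and $\tilde E=\alpha_z\mathbf n$. Otherwise $\alpha_z=\vp^{-2}$ by \eqref{alpha2}, so $|E|\leq\alpha_z$ and $|\tilde E|\leq\alpha_z$. In both cases the bracket is at most $\alpha_z+\frac12z\alpha\alpha_z+\frac14z^2\alpha_z^2$. Now apply \eqref{hj}.
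\end{proof}

\subsection{Proof of Theorem \ref{three}}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
We cut off the critical points as in \cite{AMO}. Let $\phi_j=\phi(jP)$, where $\phi$ is non-decreasing, zero on $[0,1]$ and one on $[2,\infty)$. Since $|\mc Z-\n P|\leq CP$, we have $\la\mc Z,\n P\ra\geq-CP^2$, and hence $\la\mc Z,\n\phi_j\ra\geq-C/j$. The function $\mc J$ is bounded below, because $K\leq C+\frac14H^2$ by the Gauss equation.

We integrate $\dv(\phi_j\mc Z)$ and let $j\to\infty$, using Lemma \ref{divergence} and monotone convergence. The coarea formula and \eqref{GB} show that $\int_{\{P>0\}}P\mc J\geq0$. Therefore
\[
\int_{\p N}\la\mc Z,\nu\ra\geq\int_N\big(\tfrac12(R_g-R_{g_0})-\ve\big)P .
\]
On the boundary, $\la\mc Z,\mathbf n\ra=P(\alpha-z\la E,\mathbf n\ra-H)$. On $\p_+N$ we have $\nu=\mathbf n$, $z=0$ and $\alpha\leq H_{g_0}+\ve$. On $\p_-N$ we have $\nu=-\mathbf n$, $H=-H_g$, and $\alpha-z\la E,\mathbf n\ra\geq2k=-H_{g_0}$ by \eqref{alpha2}. It follows that
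\[
\frac12\int_N(R_g-R_{g_0})|\n v|+\int_{\p N}(H_g-H_{g_0})|\n v|\leq C\ve .
\]

As $\ve\to0$, a subsequence of the solutions converges in $C^1$ and weakly in $W^{2,q}$. The limit $v$ has the boundary values in \eqref{pde}, satisfies $|\Delta v|\leq C|\n v|$, and makes both integrals vanish. By unique continuation \cite{Aro}, $\n v\neq0$ on a dense set. By the Hopf lemma, $\n v\neq0$ on $\p N$. Hence equality holds in (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{kottler}]
Put $\Phi(b)=b^{-2}-2\mathsf m\,b^{-3}+\mathsf c$, so that $k^2=\Phi(\vp)$. We have $\Phi'>0$ for $b<3\mathsf m$ and $\Phi'<0$ for $b>3\mathsf m$. If $\vp(r_+)<3\mathsf m$, then $k'(r_+)>0$. So $(C_1)$ fails, and Theorem \ref{bands}(b) applies.

Now let $\vp(r_+)\geq3\mathsf m$. As $R_{g_0}$ is constant, along any detour $b$ solves the same initial value problem as $\vp$. Hence $(\dot b/b)^2=\Phi(b)$. At the end of a complete detour we would have $b\geq\vp(r_+)$ and $\Phi(b)>\Phi(\vp(r_+))$, which is impossible. So (3) holds.
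\end{proof}

\end{document}
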